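\documentclass[a4paper,UKenglish]{lipics-v2021}
\nolinenumbers
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\comm}{\kw{comm}}
\newcommand{\expr}{\kw{exp}}
\newcommand{\acc}{\kw{acc}}
\newcommand{\var}{\kw{var}}
\newcommand{\proc}{\kw{proc}}
\newcommand{\co}{\kw{co}}
\newcommand{\pick}{\kw{pick}}
\newcommand{\run}{\kw{run}}
\newcommand{\Skip}{\kw{skip}}
\newcommand{\new}[1]{\kw{new}\ #1\ \kw{in}\ }
\newcommand{\Let}[1]{\kw{let}\ #1\ \kw{in}\ }
\newcommand{\ite}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\Tr}{\mathbf{Tr}}
\newcommand{\Pl}{\mathbf{Pl}}
\newcommand{\Br}{\mathbf{Br}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\IAco}{\mathrm{IA}_{\co}}
\newcommand{\up}{{\uparrow}}

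\title{Concurrent Parametricity: full abstraction for the O'Hearn--Reynolds model of local state}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Concurrent Parametricity}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Denotational semantics}
\keywords{Idealized Algol, parametricity, full abstraction, coroutines}

\begin{document}
\maketitle

\begin{abstract}
We settle the full abstraction problem for the strict parametricity model of Idealized Algol, due to O'Hearn and Reynolds. The model interprets procedures as relationally parametric functions on a first-order store, and was known to be fully abstract for closed terms of order at most two. We show that it is not fully abstract at order three. We then add one construct to the language, a deterministic scheduler of cooperative threads, and prove that the unchanged model is inequationally fully abstract for the extended language at all types.

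Both results have the same cause: parametricity does not impose a stack discipline on calls. A parametric second-order functional is described by trees of continuation names, in which a suspended call may be resumed out of order and several times, but may never be abandoned. From this description we obtain that every type is a definable retract of a single first-order type.
\end{abstract}

\section{Introduction}

A semantics of local state has to explain why a procedure cannot interfere with variables that are outside its scope. One answer is \emph{relational parametricity}: the procedure is polymorphic in the part of the store that it cannot see~\cite{OT95,Sie96}. O'Hearn and Reynolds~\cite{OR00} refined this answer by using strict state transformers, and relations that may relate a state to divergence. The refinement also explains why a change of state cannot be undone. They proved that the resulting \emph{strict parametricity model} of Idealized Algol ($\IA$)~\cite{Rey81} is fully abstract for closed terms of second-order type.

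Game semantics provides a model of $\IA$ that is fully abstract at all types~\cite{AM96}, but it does so by prescribing which interactions are legal. To our knowledge, it has remained open whether the parametricity model is fully abstract beyond second order. The following third-order term shows what is at stake.

\begin{example}\label{ex:main}
Local variables are initialised to $0$, and $\Omega$ diverges.
\begin{align*}
 d_x &\triangleq \lambda c.\,\new{k}\bigl(x:=x+1;\ k:=x;\ c;\ \ite{x=k}{\Omega}{x:=x+1}\bigr)\\
 M_0 &\triangleq \lambda F.\,\new{x}\bigl(F\,d_x;\ \ite{x=0}{\Omega}{\Skip}\bigr)
\end{align*}
\end{example}
A call of $d_x$ returns only if another call makes progress while it waits for $c$. In $\IA$ calls are nested, so an innermost call cannot return, and $M_0$ is equivalent to $\lambda F.\Omega$. If $F$ could start two calls and finish them in the order in which they were started, then both would return. So we must ask whether a parametric functional can behave like a scheduler of threads.

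Our tool has a precedent in the operational game semantics that Qu\'emerais, Jaber, Sakayori and Sangiorgi~\cite{QJSS26} give to higher-order concurrency with first-order store. They replace the stack of pending continuations by a tree of continuation names, and label each call with the name of the thread that issues it. Only complete interactions count, and unwanted ones are turned into divergences. We apply a similar way of describing interactions to a model that was designed for a sequential language. Continuation names are first-order data, so we can record them in the store and use parametricity to find out which trees occur.

Our first main result is that a scheduler $\co$ for such trees is parametric (Theorem~\ref{thm:param}). Hence the model is not fully abstract for $\IA$ at order three (Theorem~\ref{thm:fail}), the least order not covered by~\cite{OR00}. The difficulty is that two related procedures need not be related step by step: one may diverge long before the other reaches a state that accounts for the divergence.

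Our second main result is that nothing else is missing. The model is fully abstract at all types for $\IA$ extended with $\co$ (Theorem~\ref{thm:full}). Thus $\co$ is to this model what parallel-or is to the Scott model of PCF~\cite{Plo77}. Here the difficulty is to extract a tree from an arbitrary parametric functional, and in particular to show that it cannot resume a continuation before creating it.

Throughout, expressions may have side effects and relations are binary. We do not consider passive expressions or syntactic control of interference.

\section{Target Language and Operational Semantics}

The language $\IAco$ is a call-by-name $\lambda$-calculus with commands, expressions and acceptors of natural numbers:
\begin{align*}
 \varphi &::= \comm \mid \expr \mid \acc \qquad\qquad
 \theta ::= \varphi \mid \theta\times\theta \mid \theta\to\theta\\
 M,N &::= x \mid \lambda x.M \mid M\,N \mid \langle M,N\rangle \mid \pi_i M \mid \kw{rec}\,x.M \mid n \mid \kw{succ}\,M \mid \kw{pred}\,M \mid \kw{ifz}\,M\,N\,N'\\
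 &\quad\mid \Skip \mid M;N \mid M:=N \mid \kw{byvalue}\,M \mid \new{x{=}n}M \mid \co(M,N)
\end{align*}
The types $\varphi$ are called \emph{primitive}. We put $\var\triangleq\acc\times\expr$ and $\proc\triangleq\comm\to\comm$. In $M;N$ the term $M$ is a command. The term $N$, the branches of $\kw{ifz}$ and the body of $\kw{new}$ have type $\comm$ or $\expr$, and $\kw{new}$ binds $x:\var$. The command $M:=N$ passes the value of the expression $N$ to the acceptor $M$, and $\kw{byvalue}$ turns a term of type $\expr\to\comm$ into an acceptor. Finally $\co(e,p)$ is a command when $e:\expr$ and $p:\proc$. The language $\IA$ is the fragment without $\co$.

We write $\Omega$ for $\kw{rec}\,x.x$. We omit the initial value $0$ in $\kw{new}$, omit projections from variables, and freely use definable arithmetic and tests. Primitive types have order $0$, so $M_0:(\proc\to\comm)\to\comm$ has order $3$.

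\paragraph*{The scheduler}
The command $\co(e,p)$ treats the argument of $p$ as a request to yield. It keeps a table of suspended threads, whose entry $0$ is $p$. In each round it evaluates $e$ to a number $k$, runs a copy of entry $k$ until that copy yields or finishes, and appends what remains of the copy to the table. The indices of the table thus serve as continuation names. A number that is too large stops the scheduler. Stopping succeeds only if every continuation created by a yield has been resumed at least once.

Formally, a \emph{table} $\Theta=(K_0,\dots,K_h;O)$ consists of threads $K_i$ and a set $O$ of \emph{marked} indices. A thread has the form $y.M$, with $y:\comm$ bound in the command $M$. We write $\Theta{\cdot}K$ for appending $K$, $\Theta{\cdot}K^!$ for appending and marking it, and $\Theta{-}k$ for unmarking $k$. We add two run-time commands, $\pick(M;e,\Theta)$ with $M:\expr$, and $\run(K;e,\Theta)$. Evaluation contexts are
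\begin{align*}
 E ::= {}& \bullet \mid E\,M \mid \pi_iE \mid E:=n \mid \kw{succ}\,E \mid \kw{pred}\,E \mid \kw{ifz}\,E\,N\,N' \mid E;M \mid M:=E\\
 &\mid \new{x{=}n}E \mid \pick(E;e,\Theta) \mid \run(y.E;e,\Theta).
\end{align*}
Reduction is the closure under evaluation contexts of the rules in Figure~\ref{fig:red} and of the usual rules for $\kw{succ}$, $\kw{pred}$ and $\kw{ifz}$. Variables declared inside a thread are copied with it, while those declared outside the scheduler are shared.

\begin{figure}[t]
\begin{gather*}
 (\lambda x.M)\,N\mapsto M[N/x] \qquad \kw{rec}\,x.M\mapsto M[\kw{rec}\,x.M/x] \qquad \pi_i\langle M_1,M_2\rangle\mapsto M_i\\
 \Skip;M\mapsto M \qquad (\kw{byvalue}\,M):=n\mapsto M\,n \qquad \new{x{=}n}V\mapsto V
\end{gather*}
\begin{align*}
 \new{x{=}n}E[\pi_2x] &\mapsto \new{x{=}n}E[n]\\
 \new{x{=}n}E[\pi_1x:=k] &\mapsto \new{x{=}k}E[\Skip]\\
 \co(e,p) &\mapsto \pick(e;e,(y.\,p\,y;\emptyset))\\
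 \pick(k;e,\Theta) &\mapsto \run(K_k;e,\Theta{-}k) && (k\le h)\\
 \pick(k;e,\Theta) &\mapsto \Skip \text{ if } O=\emptyset, \text{ and } \Omega \text{ otherwise} && (k>h)\\
 \run(y.\Skip;e,\Theta) &\mapsto \pick(e;e,\Theta{\cdot}(y.\Omega))\\
 \run(y.E[y];e,\Theta) &\mapsto \pick(e;e,\Theta{\cdot}(y.E[\Skip])^!)
\end{align*}
\caption{Reduction rules. Here $V$ is $\Skip$ or a numeral, $\Theta=(K_0,\dots,K_h;O)$, and $E$ binds neither $x$ nor $y$.}
\label{fig:red}
\end{figure}

A \emph{program} is a closed command. A program other than $\Skip$ has exactly one reduct. We write $P\Downarrow$ if $P\mapsto^*\Skip$.

\begin{definition}[Contextual preorder]
For $\Gamma\vdash M,N:\theta$, we write $M\preceq N$ if $\mathcal C[M]\Downarrow$ implies $\mathcal C[N]\Downarrow$ for every $\IAco$ context $\mathcal C$ that makes both terms into programs. Using only $\IA$ contexts gives the preorder $\preceq_{\IA}$ and the equivalence $\simeq_{\IA}$.
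\end{definition}

\section{The Strict Parametricity Model}

\subsection{Worlds and relations}

A \emph{world} is a countable set of states. We suppress the associativity and unit bijections for products of worlds, and identify partial functions with strict functions between flat domains $S_\bot$. A \emph{relation} $R:S\leftrightarrow S'$ is a subset of $S_\bot\times S'_\bot$ containing $(\bot,\bot)$. We leave this pair implicit when we describe a relation. The identity relation is $\Delta_S$. Let $[s,t]$ be $(s,t)$ if neither component is $\bot$, and $\bot$ otherwise, and put
\[ R\otimes Q\triangleq\{([s,t],[s',t'])\mid s\mathrel R s',\ t\mathrel Q t'\}. \]
We often use the sets
\[ D_R\triangleq\{s\in S\mid s\mathrel R s'\text{ for some }s'\in S'_\bot\},\qquad B_R\triangleq\{s\in S\mid s\mathrel R\bot\}, \]
and their mirror images $D'_R,B'_R\subseteq S'$. Note that
\begin{equation}\label{eq:bot}
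 B_{R\otimes Q}=(B_R\times D_Q)\cup(D_R\times B_Q).
\end{equation}

A type $\theta$ gives a pointed cpo $\sem\theta S$ for each world, a relation $\sim_R$ between $\sem\theta S$ and $\sem\theta S'$ for each $R$, and \emph{expansion} maps $d\mapsto d\up$ from $\sem\theta S$ to $\sem\theta(S\times T)$.
\begin{itemize}
\item $\sem\comm S=S\rightharpoonup S$, $\sem\expr S=S\rightharpoonup S\times\Nat$ and $\sem\acc S=S\times\Nat\rightharpoonup S$. Two elements are related if they send related arguments to related results, using $R$ on $S$ and $R\otimes\Delta_\Nat$ on $S\times\Nat$. An expanded element leaves the $T$-component unchanged.
\item Products are interpreted componentwise.
\item For families of continuous maps $f_T:\sem\theta(S\times T)\to\sem{\theta'}(S\times T)$, put $f\sim_Rf'$ if
\[ d\sim_{R\otimes Q}d' \text{ implies } f_T(d)\sim_{R\otimes Q}f'_{T'}(d'),\qquad\text{for all }Q:T\leftrightarrow T'. \]
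Then $\sem{\theta\to\theta'}S$ consists of the families that are \emph{parametric}, $f\sim_{\Delta_S}f$, and \emph{natural}, $f_{T\times V}(d\up)=f_T(d)\up$. The order is pointwise, and $(f\up)_V=f_{T\times V}$.
\end{itemize}
Reading procedure types purely as polymorphic types gives the same clause without naturality. The two readings yield the same model (Proposition~\ref{prop:nat}).

A term $\Gamma\vdash M:\theta$ denotes maps $\sem M_S:\sem\Gamma S\to\sem\theta S$. The $T$-component of $\sem{\lambda x.M}_S\,\eta$ sends $d$ to $\sem M_{S\times T}(\eta\up,d)$. Application uses the component at the one-point world $1$, and $\kw{rec}$ is a least fixed point. The block $\new{x{=}n}M$ interprets $M$ at $S\times\Nat$ in the expanded environment, with $x$ bound to the \emph{standard variable} that writes and reads the last component. It starts $M$ in $(s,n)$ and drops that component at the end. The other constructs of $\IA$ are the evident operations on state transformers. We write $\sem M\sqsubseteq\sem N$ if the inequality holds in all worlds and environments.

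We use the following basic properties of the construction~\cite{OT95,OR00}, which are proved by induction on types and terms.

\begin{proposition}\label{prop:basic}
The relation $\sim_{\Delta_S}$ is equality, and $d\sim_Rd'$ implies $d\up\sim_{R\otimes Q}d'\up$. The maps $\sem M_S$ are continuous, commute with expansions, and send $R$-related environments to $R$-related results. The $\beta$- and $\eta$-laws hold.
\end{proposition}

The proposition remains true if we add a term former of primitive type, provided that it is interpreted by continuous operations that preserve all relations. Such operations commute with expansions: use the relations $\Delta_S\otimes\{(*,t)\}$, for $t\in T$, each of which relates $d$ to $d\up$.

\subsection{Complete traces and plays}

\paragraph*{Machines}
A \emph{machine} over $S$ has a set $\mathcal K$ of local states, an initial local state, and a partial map $\delta:\mathcal K\times S\rightharpoonup S\times(\mathcal K\cup\{\checkmark\})$. It determines a family $p$ as follows. The command $p_T(c)$ takes a $\delta$-step on the $S$-component. If the step gives $\checkmark$ the command returns; otherwise it runs $c$ and repeats from the new local state.

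\begin{lemma}[Simulation]\label{lem:sim}
Consider machines $\delta,\delta'$ over $S,S'$, a relation $R:S\leftrightarrow S'$, and a relation $Z$ between local states that contains the initial pair. Assume the following.
\begin{enumerate}
\item If $k\mathrel Zk'$ and $s\mathrel Rs'$ with $s,s'\neq\bot$, then the states output by $\delta(k,s)$ and $\delta'(k',s')$ are $R$-related, an undefined step counting as $\bot$. If both steps are defined, the new local states are $Z$-related or are both $\checkmark$.
\item Every defined step of $\delta$ preserves $D_R$ and $B_R$, and every defined step of $\delta'$ preserves $D'_R$ and $B'_R$.
\end{enumerate}
Then the two families are related by $\sim_R$.
\end{lemma}
\begin{proof}
Let $c\sim_{R\otimes Q}c'$, and run the two commands side by side from related states. Calls of $c,c'$ preserve $R\otimes Q$. Machine steps preserve it by (1) while neither state is $\bot$, and during this phase one run returns exactly when the other does. Once a state is $\bot$, machine steps preserve $R\otimes Q$ by (2) and~\eqref{eq:bot}. If the side-by-side run never ends, both results are $\bot$.
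\end{proof}

Taking $R=\Delta_S$ shows that every machine defines an element of $\sem\proc S$.

A \emph{(complete) trace} over $S$ is a nonempty sequence $\tau=(s_1,u_1)\cdots(s_n,u_n)$ of \emph{steps}, with \emph{inputs} $s_i\in S$ and \emph{outputs} $u_i\in S$. The traces of a machine are the sequences of steps that lead from its initial local state to $\checkmark$. A set $X$ of traces is \emph{deterministic} if any two of its traces that agree up to their $i$-th input also agree on the $i$-th output, and on whether step $i$ is the last. Such an $X$ is the trace set of a \emph{canonical machine}, whose local states are the empty sequence and the proper prefixes of traces in $X$. We write $p_X$ for the procedure that it defines.

For $\tau$ as above, let $c_\tau$ be the command on $S\times\Nat$ that sends $(u_i,i)$ to $(s_{i+1},i+1)$ for $1\le i<n$ and is undefined elsewhere. For $p\in\sem\proc S$ put
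\[ \Tr(p)\triangleq\{\tau\mid p_\Nat(c_\tau)(s_1,1)=(u_n,n)\}. \]
If $p$ comes from a machine, then $\Tr(p)$ is the trace set of that machine. The next statement is a trace form of the resumption representation of~\cite{OR00}. We include its proof because we reuse the method.

\begin{proposition}\label{prop:first}
The map $\Tr$ is an order isomorphism from $\sem\proc S$ to the deterministic sets of traces. Moreover $p_T(c)(s,t)=(s',t')$ if and only if there are $(s_1,u_1)\cdots(s_n,u_n)\in\Tr(p)$ and $t_1,\dots,t_n\in T$ with
\[ (s_1,t_1)=(s,t),\qquad c(u_i,t_i)=(s_{i+1},t_{i+1})\ \ (i<n),\qquad (u_n,t_n)=(s',t'). \]
\end{proposition}
\begin{proof}
Given such a trace $\tau$, let $Q$ relate $i$ to $t_i$, and $\bot$ to every element of $T$. Then $c_\tau\sim_{\Delta\otimes Q}c$. So $(u_n,n)$ is related to $p_T(c)(s,t)$, which must therefore be $(u_n,t_n)$.

Conversely, let $p_T(c)(s,t)=(s',t')$. Let $L$ be the set of finite sequences of pairs from the graph of $c$. Let $\hat c$, on $S\times T\times L$, act as $c$ and append the pair that it used. Relate $(t^*,l^*)\in T\times L$ to $t^*$ when the $T$-components of the pairs in $l^*$ form a path from $t$ to $t^*$. This relates $\hat c$ to $c$. Hence $p(\hat c)(s,t,\varepsilon)=(s',t',l)$, where $l$ has entries $l_i=((u_i,t_i),(s_{i+1},t_{i+1}))$ for $1\le i<n$, with $t_1=t$ and $t_n=t'$. Setting $s_1=s$ and $u_n=s'$ gives a trace $\tau$. Now relate $(t_i,l_1\cdots l_{i-1})$ to $i$, and relate $(t^*,l^*)$ to $\bot$ whenever $l^*$ is not a prefix of $l$. This relates $\hat c$ to $c_\tau$. Since $(t',l)$ is related only to $n$, we get $\tau\in\Tr(p)$.

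Suppose that $\tau,\tau'\in\Tr(p)$ violate determinism at step $i$. Choose sequences $(t_j)$ and $(t'_j)$ that coincide for $j\le i$ and otherwise consist of distinct elements. A single command $c$ then satisfies the displayed conditions for both traces, which gives two different values for $p_T(c)(s_1,t_1)$. So $\Tr(p)$ is deterministic. The formula now shows that $p=p_{\Tr(p)}$, and that $\Tr$, which is clearly monotone, reflects the order.
\end{proof}

\paragraph*{Plays}
A trace describes one call of a procedure. Several interleaved calls are described by a tree.

\begin{definition}
A \emph{play} $\rho$ over $S$ with $m\ge0$ rounds consists of states $b_0,a_1,b_1,\dots,a_m,b_m,a_{m+1}$ and of a continuation name $\kappa(j)\in\{0,\dots,j-1\}$ for each round $1\le j\le m$. It goes \emph{from} $b_0$ \emph{to} $a_{m+1}$. We view $\kappa$ as the parent function of a tree with root $0$. A \emph{branch} is a sequence of rounds that leads from a child of the root to a leaf. Reading the step $(a_j,b_j)$ at each round $j$ of a branch gives a trace, and $\Br(\rho)$ is the set of these traces.
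\end{definition}

We can now interpret the scheduler. A thread $y.M$ denotes the same procedure as $\lambda y.M$. For $K\in\sem\proc S$, let $K/(s,u)$ be the procedure whose traces are the $\tau$ with $(s,u)\tau\in\Tr(K)$. For a table $\Theta=(K_0,\dots,K_h;O)$ of procedures, we take the least partial functions such that
\begin{align*}
 \pick(d;e,\Theta)(s)&=\begin{cases}\run(K_k;e,\Theta{-}k)(u)&\text{if }d(s)=(u,k),\ k\le h,\\ u&\text{if }d(s)=(u,k),\ k>h,\ O=\emptyset,\end{cases}\\
 \run(K;e,\Theta)(s)&=\begin{cases}\pick(e;e,\Theta{\cdot}\bot)(u)&\text{if }(s,u)\in\Tr(K),\\ \pick(e;e,\Theta{\cdot}(K/(s,u))^!)(u)&\text{if }K/(s,u)\ne\bot.\end{cases}
\end{align*}
By determinism at most one case applies, for at most one $u$. We put $\co(e,p)\triangleq\pick(e;e,(p;\emptyset))$.

\begin{lemma}\label{lem:co}
We have $\co(e,p)(s)=s'$ if and only if there is a play $\rho$ from $s$ to $s'$ such that $\Br(\rho)\subseteq\Tr(p)$, $e(b_{j-1})=(a_j,\kappa(j))$ for $1\le j\le m$, and $e(b_m)=(a_{m+1},k)$ for some $k>m$.
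\end{lemma}
\begin{proof}
Round $j$ creates entry $j$, which holds what remains of $p$ after the steps on the path to $j$. In a terminating run an entry is resumed if it was created by a yield, and is not resumed if its thread finished. So the paths that are complete traces of $p$ are exactly the branches. Conversely, given $\rho$, determinism of $\Tr(p)$ shows that the run follows $\rho$, and that the rounds ending in a yield are those that have a child.
\end{proof}

The same description holds for $\pick$ and $\run$, with a forest in place of the tree. Each initial entry is a root, and so is the active thread of $\run$. A branch must be a trace of the procedure at its root, and every marked root must have a child. The first choice is made by $d$ in the case of $\pick$, and is the active thread in the case of $\run$. Plays are finite and $\Tr$ sends directed suprema to unions, so all three operations are continuous.

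\section{Soundness}

This section shows that the scheduler belongs to the model, and deduces the following theorem.

\begin{theorem}[Soundness]\label{thm:sound}
For terms of $\IAco$, if $\sem M\sqsubseteq\sem N$ then $M\preceq N$.
\end{theorem}

\paragraph*{Traces of related procedures}
We first work out what $p\sim_Rp'$ says about individual steps. Each item is obtained by choosing a suitable relation on the counter of $c_\tau$. We drop the subscript $R$ from $D,B,D',B'$.

\begin{lemma}\label{lem:rel}
Let $p\sim_Rp'$ and $\tau=(s_1,u_1)\cdots(s_n,u_n)\in\Tr(p)$, and let $1\le i\le n$.
\begin{enumerate}
\item If $s_1,\dots,s_i\in D$, then $u_i\in D$.
\item If all inputs of $\tau$ are in $D$ and $s_i\in B$, then $u_j\in B$ for some $j\ge i$.
\item If no output of $\tau$ is in $B$, and $s_j\mathrel Rs'_j$ for all $j$, then $p'$ has a trace of length $n$ with inputs $s'_1,\dots,s'_n$.
\item Let $\tau'=(s'_1,u'_1)\cdots(s'_{n'},u'_{n'})\in\Tr(p')$ with $n'\ge i$. If all inputs of $\tau$ are in $D$, all inputs of $\tau'$ are in $D'$, and $s_j\mathrel Rs'_j$ for $j\le i$, then $u_i\mathrel Ru'_i$.
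\end{enumerate}
The statements with the two sides exchanged also hold.
\end{lemma}
\begin{proof}
(1) Suppose $u_i\notin D$, and let $Q=\{(j,\bot)\mid j\le i\}$. Then $R\otimes Q$ consists of the pairs $((s,j),\bot)$ with $s\in D$ and $j\le i$. It relates $c_\tau$ to the undefined command, because $(u_i,i)$ is related to nothing. As $(s_1,1)$ is related to $\bot$, so is $(u_n,n)$. Hence $n=i$ and $u_i\in D$, a contradiction.

(2) and (3). Fix $s'_j\in S'_\bot$ with $s_j\mathrel Rs'_j$ for all $j$. Let $c'(u',j)=[s'_{j+1},j+1]$ for $1\le j<n$ and all $u'\in S'$, with $c'$ undefined elsewhere. Put
\[ Q_i=\{(j,j),(\bot,j)\mid j\in\Nat\}\cup\{(j,\bot)\mid j<i\}. \]
We claim that $c_\tau\sim_{R\otimes Q_i}c'$, provided that $u_i,\dots,u_n\notin B$, and that $i=1$ or $s_i\in B$.

Take related arguments $z,z'$. If $c_\tau(z)=\bot$ we are done, since $\bot$ is related to every result of $c'$. Otherwise $z=(u_j,j)$ with $j<n$. If $z'\neq\bot$, then its counter is $j$, and the results $(s_{j+1},j+1)$ and $[s'_{j+1},j+1]$ are related. If $z'=\bot$, then $j<i$ by~\eqref{eq:bot} and the proviso. In that case $(s_{j+1},j+1)$ is related to $\bot$, either because $j+1<i$, or because $j+1=i$ and $s_i\in B$. This proves the claim.

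If (2) fails, then the claim applies, and $(s_1,1)$ is related to $\bot$. So $(u_n,n)$ is related to $\bot$. As $n\ge i$ this means $u_n\in B$, a contradiction. For (3), apply the claim with $i=1$. The state $(u_n,n)$ is not related to $\bot$, so $p'(c')$ terminates from $[s'_1,1]$, with counter $n$. Proposition~\ref{prop:first} gives the required trace.

(4) Suppose that $u_i$ and $u'_i$ are unrelated, and let $Q=\{(j,j)\mid j\le i\}\cup\{(j,\bot),(\bot,j)\mid j\in\Nat\}$. Under $R\otimes Q$, every result of $c_\tau$ or of $c_{\tau'}$ is related to $\bot$. If both commands are defined on a related pair of arguments, then the common counter is some $j<i$, and the results are related. So $c_\tau\sim_{R\otimes Q}c_{\tau'}$, and $(u_n,n)$ is related to $(u'_{n'},n')$. This forces $n=n'=i$ and $u_i\mathrel Ru'_i$, a contradiction.
\end{proof}

\paragraph*{The scheduler is parametric}

\begin{theorem}\label{thm:param}
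The operations $\co$, $\pick$ and $\run$ preserve all relations.
\end{theorem}
\begin{proof}
Let $e\sim_Re'$, $p\sim_Rp'$ and $s\mathrel Rs'$. We show that $\co(e,p)(s)$ and $\co(e',p')(s')$ are related. This is clear if both are $\bot$. So by symmetry we assume that the left side terminates, with a play $\rho$ as in Lemma~\ref{lem:co}.

The expression $e$ preserves $D$ and $B$ wherever it is defined. By induction on rounds, using Lemma~\ref{lem:rel}(1) on a branch through the current round, all states of $\rho$ lie in $D$.

\emph{Case 1: the right side terminates}, with a play $\rho'$. All its states lie in $D'$, by the same argument. Assume inductively that the two plays have the same names and related states up to $b_{j-1}$ and $b'_{j-1}$. Then $e$ and $e'$ return the same number, and $a_j\mathrel Ra'_j$. Either both runs stop, and we are done, or $\kappa(j)=\kappa'(j)$. In the latter case Lemma~\ref{lem:rel}(4), applied to a branch through $j$ in each play, gives $b_j\mathrel Rb'_j$.

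\emph{Case 2: the right side is $\bot$.} We must show $a_{m+1}\in B$. Suppose first that some state of $\rho$ is in $B$, and take the last one in the order $b_0,a_1,b_1,\dots,a_{m+1}$. It is not a $b_j$, since $e$ preserves $B$. It is not an $a_j$ with $j\le m$, by Lemma~\ref{lem:rel}(2) applied to a branch through $j$. So it is $a_{m+1}$, as required.

Suppose now that no state of $\rho$ is in $B$. We reach a contradiction by building a terminating play for the right side, with the same tree. Put $b'_0=s'$, which is not $\bot$. Given $b_{j-1}\mathrel Rb'_{j-1}$, the fact that $a_j\notin B$ shows that $e'(b'_{j-1})$ is defined. It returns the same number as $e(b_{j-1})$, in a state $a'_j$ with $a_j\mathrel Ra'_j$.

If $j\le m$, take a branch through $j$. For its rounds $i\le j$ use the inputs $a'_i$, and for its later rounds use arbitrary $R$-partners of the inputs $a_i$. By Lemma~\ref{lem:rel}(3), $p'$ has a trace of the same length with these inputs. By determinism, its outputs at the rounds before $j$ are the $b'_i$ already chosen. Let $b'_j$ be its output at round $j$. Then $b_j\mathrel Rb'_j$ by Lemma~\ref{lem:rel}(4). When $j$ is a leaf, this trace is the one read along the branch in the new play. So the new play satisfies the conditions of Lemma~\ref{lem:co}.

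The argument applies Lemma~\ref{lem:rel} to one branch at a time, and gives both sides the same tree. It therefore applies unchanged to the forests that describe $\pick$ and $\run$.
\end{proof}

Proposition~\ref{prop:basic} thus extends to $\IAco$, including its run-time commands.

\begin{remark}
Case 2 relies on every round lying on a complete branch. This requirement cannot be dropped. A scheduler that could abandon a thread would distinguish $\lambda c.(c;\Omega)$ from $\lambda c.\Omega$, and these terms have the same denotation.
\end{remark}

\paragraph*{Computational adequacy}
In this paragraph, equations between terms are equations between their denotations.

\begin{lemma}\label{lem:inv}
If $P\mapsto P'$ then $\sem P=\sem{P'}$.
\end{lemma}
\begin{proof}
Let $\Let{z=A}M$ be the operation that evaluates the expression $A$ and then runs $M$, with $z$ bound to the resulting constant. Suppose that the hole of $E$ has type $\comm$ or $\expr$, that $E$ binds no free identifier of $A$, and that $z$ is fresh. Then
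\begin{equation}\label{eq:let}
 E[\Let{z=A}M]=\Let{z=A}E[M].
\end{equation}
We check this one frame at a time. The frames $\bullet\,N$, $\pi_i\bullet$ and $\bullet:=n$ cannot occur, because of their types. For $\kw{new}$, the expanded $A$ neither reads nor changes the new component. For $\run(y.\bullet;e,\Theta)$, suppose $A(s)=(u,n)$. The traces of $\lambda y.\Let{z=A}M$ with first input $s$ are those of $\lambda y.M[n/z]$ with first input $u$, with that input replaced by $s$. If $A(s)$ is undefined there are no such traces. In both cases~\eqref{eq:let} follows from the definition of $\run$. All other frames begin by evaluating their hole.

As a special case, $E[A;M]=A;E[M]$ for a command $A$. We can therefore move a read, a write or a yield up to its binder, and the rules for reading and writing follow. For a yield, the traces of $\lambda y.(y;E[\Skip])$ are the $(s,s)\tau$ with $\tau$ a trace of $\lambda y.E[\Skip]$. If such a $\tau$ exists, the rule is the second clause for $\run$. If not, both sides are $\bot$, since a marked entry $\bot$ prevents termination. The remaining rules are immediate from the definitions.
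\end{proof}

\begin{proposition}\label{prop:adeq}
For every program $P$, we have $P\Downarrow$ if and only if $\sem P_1\ne\bot$.
\end{proposition}
\begin{proof}
One direction follows from Lemma~\ref{lem:inv}. For the other we count steps with a clock. Let $t:\comm$ be a fresh identifier. Extend the notation $t;M$ to all types, pointwise at products and functions, and by $\kw{byvalue}(\lambda z.\,t;M:=z)$ at $\acc$. For an expression $M$, let $M^+$ be $\Let{z=M}(t;z)$. Define a translation $M^\circ$ that is homomorphic except in three places:
\begin{itemize}
\item the body $M$ of each $\lambda$ and $\kw{rec}$ becomes $t;M^\circ$ (the thread binders $y.M$ are not affected);
\item the scheduling expression $e$ of $\co$, $\pick$ and $\run$ becomes $t;(e^\circ)^+$;
\item the first argument $M$ of $\pick$ becomes $(M^\circ)^+$.
\end{itemize}
The translation commutes with substitution. A leading $t$ can be moved out of any translated evaluation context: use its pointwise definition for the frames $\bullet\,N$, $\pi_i\bullet$ and $\bullet:=n$, and~\eqref{eq:let}, which also holds for the frame $\bullet^+$, for the others.

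Let $P\mapsto P'$. The equations in the proof of Lemma~\ref{lem:inv} give $P^\circ=t;P'^\circ$ if the step uses the rule for $\lambda$, for $\kw{rec}$, or one of the scheduler rules. For all other steps they give $P^\circ=P'^\circ$, and these steps decrease the size of the term, numerals having size $1$. So if $P$ reduces forever, then for each $k$ there is a program $P_k$ with $P^\circ=t^k;P_k^\circ$.

Suppose that also $\sem P_1\neq\bot$. Interpret $t$ as the successor on the world $\Nat$. The relation $\Nat\times1$ relates it to $\Skip$, and $P^\circ[\Skip/t]=P$. So $P^\circ$ sends the state $0$ to some number $n$. But $P_k^\circ$ preserves the identity relation on $\{k,k+1,\dots\}$, because $t$ does. Hence $n\ge k$ for all $k$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
The semantics is compositional and monotone, so $\sem{\mathcal C[M]}\sqsubseteq\sem{\mathcal C[N]}$ for every context $\mathcal C$. Now apply Proposition~\ref{prop:adeq}.
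\end{proof}

\section{Completeness}

We begin by showing that completeness fails when contexts are not allowed to use the scheduler.

\begin{theorem}[Failure of full abstraction for $\IA$]\label{thm:fail}
The third-order term $M_0$ of Example~\ref{ex:main} satisfies $M_0\simeq_{\IA}\lambda F.\Omega$ and $\sem{M_0}\ne\sem{\lambda F.\Omega}$.
\end{theorem}
\begin{proof}
Let $F_0=\lambda p.\,\new{r}\co(e_0,p)$, where $e_0$ uses the counter $r$ to return $0,0,1,2,5$ in turn. In $M_0\,F_0$, rounds $1$ and $2$ start two calls of $d_x$, with $k=1$ and $k=2$. Round $3$ resumes the first call when $x=2$, and round $4$ resumes the second when $x=3$. Both calls return, so $M_0\,F_0\Downarrow$. By Proposition~\ref{prop:adeq} the two denotations differ.

Now let $\mathcal C$ be an $\IA$ context. The programs $\mathcal C[M_0]$ and $\mathcal C[\lambda F.\Omega]$ reduce in lockstep until a copy of the inserted term is applied in evaluation position. If this never happens, they terminate or diverge together. If it happens, the second program diverges. The first reaches $E[M_0\,N]$ and allocates a fresh $x$, which is assigned only by activations of $d_x$.

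Each activation is a frame $\new{k{=}n}\bullet$ of the evaluation context. Without $\co$, an activation that begins during another one must therefore end before it. Consider the first activation to end, if there is one. No other activation began during it, so it finds $x=k$ and diverges, a contradiction. Thus no activation ends. If $N\,d_x$ terminates, then no activation began, so $x=0$ and the final test diverges.
\end{proof}

In the rest of the section we show that $\co$ is enough to restore completeness.

\paragraph*{Second-order functionals as sets of plays}
Given a play $\rho$ over $S$ and $t_0,\dots,t_m\in T$, let $\rho[t_0,\dots,t_m]$ be the set of traces over $S\times T$ obtained by reading the step $((a_j,t_{j-1}),(b_j,t_j))$ at each round $j$ of a branch. Write $[m]=\{0,\dots,m\}$. The set $\rho[0,\dots,m]$ over $S\times[m]$ is deterministic, since the input counter identifies the round. For $F\in\sem{\proc\to\comm}S$ we put
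\[ \Pl(F)\triangleq\{\rho\mid F_{[m]}(p_{\rho[0,\dots,m]})(b_0,0)=(a_{m+1},m)\}. \]

\begin{lemma}\label{lem:map}
Let $X,X'$ be deterministic sets of traces over $S\times T$ and $S\times T'$. Let $\iota:T\to T'$ be a function that, applied to all $T$-components, maps $X$ into $X'$. If $F_T(p_X)(s,t)=(s',t')$, then $F_{T'}(p_{X'})(s,\iota t)=(s',\iota t')$.
\end{lemma}
\begin{proof}
Let $Q$ relate each $t$ to $\iota t$, and $\bot$ to every element of $T'$. Apply Lemma~\ref{lem:sim} to the canonical machines, relating each prefix to its image. This gives $p_X\sim_{\Delta\otimes Q}p_{X'}$, and the claim follows from the parametricity of $F$.
\end{proof}

\begin{theorem}[Representation]\label{thm:second}
We have $F_T(p)(s,t)=(s',t')$ if and only if there are a play $\rho\in\Pl(F)$ from $s$ to $s'$ and states $t=t_0,t_1,\dots,t_m=t'$ such that $\rho[t_0,\dots,t_m]\subseteq\Tr(p)$.
\end{theorem}
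\begin{proof}
The `if' direction is Lemma~\ref{lem:map} with $\iota(j)=t_j$. For the converse, assume $F_T(p)(s,t)=(s',t')$.

\emph{Step 1: naming the continuations.} We add a log to the canonical machine of $\Tr(p)$. The new machine $\hat p$ has local states $(k,w)$, where $k\in\Nat$ and $w$ is a local state of the canonical machine. It starts in $(0,\varepsilon)$. When the canonical machine takes a step $\sigma$ from $w$, the machine $\hat p$ takes the same step and appends $(k,w,\sigma)$ to the log. It finishes if $w\sigma\in\Tr(p)$. Otherwise it moves to $(j,w\sigma)$, where $j$ is the new length of the log.

Relate $(t^*,l^*)$ to $t^*$ when the $T$-components of the steps in the log $l^*$ form a path from $t$ to $t^*$. By Lemma~\ref{lem:sim} this relates $\hat p$ to $p$. So $F(\hat p)(s,t,\varepsilon)=(s',t',l)$ for a log $l$ whose entries we can write as
\[ l_j=(\kappa(j),w_j,\sigma_j),\qquad \sigma_j=((a_j,t_{j-1}),(b_j,t_j))\qquad(1\le j\le m), \]
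with $t_0=t$ and $t_m=t'$. So far we know nothing about the numbers $\kappa(j)$.

\emph{Step 2: restricting to this log.} Let $q$ be the machine over $S\times[m]$, with the same local states as $\hat p$, defined as follows. Its step on $(a,j-1)$ is defined exactly when $j\le m$ and the step of $\hat p$ on $(a,t_{j-1},l_1\cdots l_{j-1})$ appends $l_j$. It then outputs $(b_j,j)$, and changes its local state as $\hat p$ does.

Relate $(t_j,l_1\cdots l_j)$ to $j$, and relate $(t^*,l^*)$ to $\bot$ whenever $l^*$ is not a prefix of $l$. By Lemma~\ref{lem:sim} this relates $\hat p$ to $q$. Hence
\begin{equation}\label{eq:q}
 F_{[m]}(q)(s,0)=(s',m).
\end{equation}
Every step of $q$ has the form $((a_j,j-1),(b_j,j))$. So a trace of $q$ is determined by its sequence of indices $j_1,\dots,j_n$, which we call a \emph{chain}. By construction a chain satisfies $\kappa(j_1)=0$, $\kappa(j_{i+1})=j_i$ and $\sigma_{j_1}\cdots\sigma_{j_n}\in\Tr(p)$. An index $j$ is last in a chain exactly when $w_j\sigma_j\in\Tr(p)$, and this condition depends only on $j$.

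\emph{Step 3: no continuation is abandoned.} We claim that every $j\in\{1,\dots,m\}$ lies on a chain. Otherwise the canonical machine of $\Tr(q)$ never moves the counter from $j-1$ to $j$. By Lemma~\ref{lem:sim}, $q$ is then related to itself under $\Delta_S\otimes Q$, where $Q$ is the identity on $\{0,\dots,j-1\}$. So $F(q)$ keeps the counter below $j$, contradicting~\eqref{eq:q}.

\emph{Step 4: a continuation is created before it is resumed.} Suppose $\kappa(j)\ge j$ for some $j$. For $\alpha\in\{1,2\}$, let $\iota_\alpha$ send $i\in[m]$ to $i$ if $i<j$, and to $(i,\alpha)$ otherwise. Let $X$ be the union of the images of $\Tr(q)$ under $\iota_1$ and $\iota_2$.

The set $X$ is deterministic. Indeed, the input counter of a step determines its index, and hence its $S$-output and whether it is last. It also determines the output counter, unless the index is $j$. In that case the step is preceded by one whose output counter is $(\kappa(j),\alpha)$, and this determines $\alpha$. Now~\eqref{eq:q} and Lemma~\ref{lem:map} give $F(p_X)(s,0)=(s',(m,\alpha))$ for both values of $\alpha$, a contradiction.

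\emph{Step 5: conclusion.} By Step 4, the names $\kappa(j)$ and the states $a_j,b_j$, with $b_0=s$ and $a_{m+1}=s'$, form a play $\rho$. By Step 3 every leaf lies on a chain, which must be the branch that ends in it. Conversely, if $j$ has a child, then a chain through that child shows that $j$ is never last in a chain. So the chains are exactly the branches. Therefore $\Tr(q)=\rho[0,\dots,m]$ and $\rho[t_0,\dots,t_m]\subseteq\Tr(p)$, and~\eqref{eq:q} says that $\rho\in\Pl(F)$.
\end{proof}

\paragraph*{A universal type}
Write $\theta\lhd\theta'$ if there are closed $\IAco$ terms of types $\theta\to\theta'$ and $\theta'\to\theta$ whose composite denotes the identity on $\theta$. This relation is transitive, and is preserved by $\times$ and $\to$ in both arguments. Put $U\triangleq\var\to\proc$. The next lemma is the only place where a retraction needs $\co$.

\begin{lemma}\label{lem:key}
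$(\proc\to\comm)\lhd U$.
\end{lemma}
\begin{proof}
We apply the functional to a generic procedure that holds nothing but a continuation name $k$. At each step it publishes $k$ in $x$, calls $y$, and reads its next name from $x$, where $0$ means `return':
\begin{align*}
 \gen(x,y)&\triangleq\lambda c.\,\new{k}\kw{rec}\,w.\bigl(x:=k;\ y;\ k:=x;\ \ite{k=0}{\Skip}{(c;w)}\bigr)\\
 \mathsf{in}&\triangleq\lambda F.\lambda x.\lambda y.\,F(\gen(x,y)).
\end{align*}
In the other direction, a \emph{driver} thread runs in the odd rounds, and the calls of $p$ that it names run in the even rounds:
\begin{align*}
 \mathsf{out}&\triangleq\lambda G.\lambda p.\,\new{r}\new{x}\co(e,H)\\
 e&\triangleq r:=r+1;\ \ite{r\text{ is odd}}{\max(r-2,0)}{x}\\
 H&\triangleq\lambda y.\,\ite{r=1}{(G\,x\,y;\ x:=r+1)}{(p\,(x:=r;y);\ x:=0)}.
\end{align*}
Fix $F$ and $p$ at a world $S$, and let $G=\mathsf{in}\,F$. We must show $\mathsf{out}\,G\,p=F\,p$. We write states as triples $(s,r,x)$, and first compute the traces of $H$.

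Call a trace of $H$ a \emph{worker trace} if its first input has $r\ne1$. By Proposition~\ref{prop:first}, these are the traces of $p$ with arbitrary inputs for $r$ and $x$. Every step leaves $r$ unchanged and sets $x$ to $r$, except that the last step sets $x$ to $0$.

Call the other traces \emph{driver traces}. A sequence $\tau$ of $m+1$ steps is a trace of $G\,x$ when $F(\gen(x,c_\tau))$ leads from its first input, with counter $1$, to its last output, with counter $m+1$. Here $\gen(x,c_\tau)$ is a machine with local state $k$, initially $0$. Its step sets $x$ to $k$ and applies $c_\tau$ once. It then finishes if $x=0$, and otherwise takes $x$ as its local state. By Theorem~\ref{thm:second}, the driver traces are therefore the sequences
\[ \bigl((b_j,r_j,x_j),(a_{j+1},r_j,k_{j+1})\bigr)_{0\le j\le m} \]
such that:
\begin{itemize}
\item the $a_j,b_j$ are the states of a play $\rho\in\Pl(F)$ with $m$ rounds and names $\kappa$, and $r_0=1$;
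\item for $1\le j\le m$, we have $x_j=0$ exactly when $j$ is a leaf of $\rho$;
\item for $1\le j\le m$, we have $k_j=x_{\kappa(j)}$ if $\kappa(j)>0$ and $k_j=0$ otherwise; and $k_{m+1}=r_m+1$.
\end{itemize}

Consider a terminating run of $\co(e,H)$ from $(s,0,0)$, described as in Lemma~\ref{lem:co}. No step of $H$ changes $r$, so $r$ is the number of the current round. Round $1$ starts a driver trace, and round $2j+1$ has parent $2j-1$ for $j\ge1$. Any other child of the root starts a worker trace. The scheduler cannot stop when $r$ is odd, so the number of rounds is odd, say $2m+1$.

By induction on $j$, round $2j$ has an even parent, and so belongs to a worker trace and outputs $x\in\{0,2j\}$. Indeed, its parent is the value of $x$ output by the driver in round $2j-1$. This value is not $2j$, which would stop the scheduler. So it is either $0$ or the output of an earlier even round.

The odd rounds thus form a single branch. It is a driver trace, for some $\rho\in\Pl(F)$ with $m$ rounds. In it $x_j=2j$ whenever $j\ge1$ is not a leaf, so round $2j$ has parent $2\kappa(j)$. That round takes the $S$-component from $a_j$ to $b_j$. Hence the even rounds form a copy of $\rho$, we have $\Br(\rho)\subseteq\Tr(p)$, and the run ends with $S$-component $a_{m+1}$.

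Conversely, let $\rho\in\Pl(F)$ go from $s$ to $s'$, with $\Br(\rho)\subseteq\Tr(p)$. Take $r_j=2j+1$ and $x_0=0$, and for $j\ge1$ take $x_j=0$ or $x_j=2j$ according as $j$ is a leaf or not. The same arrangement of rounds then satisfies Lemma~\ref{lem:co}. So $\mathsf{out}\,G\,p$ sends $s$ to $s'$ exactly when such a $\rho$ exists. By Theorem~\ref{thm:second} with $T=1$, the same is true of $F\,p$.
\end{proof}

To handle other argument types we pass data through a register. Let $\Phi=\varphi_1\times\dots\times\varphi_n$ be a product of primitive types, and fix a computable coding $\ulcorner i,z\urcorner$ of pairs. For $x:\var$, $y:\comm$ and $v:\Phi$, we define $\enc(x,y):\Phi$ and $\dec(x,v):\comm$ as follows. The command $\dec(x,v)$ diverges on all other codes.
\[
\begin{array}{l|l|l}
 \varphi_i & i\text{-th component of }\enc(x,y) & \dec(x,v)\text{ when }x\text{ holds }\ulcorner i,z\urcorner\\\hline
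 \comm & x:=\ulcorner i,0\urcorner;\ y & v_i\\
 \expr & x:=\ulcorner i,0\urcorner;\ y;\ x & x:=v_i\\
 \acc & \kw{byvalue}(\lambda z.\,x:=\ulcorner i,z\urcorner;\ y) & v_i:=z
\end{array}
\]

\begin{lemma}\label{lem:reg}
Let $R=R_1\otimes(\Nat\times1)\otimes R_2$, and let $x$ be the standard variable of the factor $\Nat$ that $R$ erases. If $v\sim_Rv'$ at type $\Phi$, then $\enc(x,\dec(x,v))\sim_Rv'$. Consequently, for $u:\Phi\to\comm$ and $F:(\Phi\to\comm)\to\comm$, the model satisfies
\begin{align}
 u\,v&=\new{x}u(\enc(x,\dec(x,v))),\label{eq:e1}\\
 F\,u&=\new{x}F\bigl(\lambda v.\,u(\enc(x,\dec(x,v)))\bigr).\label{eq:e2}
\end{align}
\end{lemma}
\begin{proof}
The $i$-th component of $\enc(x,\dec(x,v))$ differs from $v_i$ only by assignments to $x$ before and after it, and $R$ does not depend on the value of $x$. This proves the first claim. Together with Proposition~\ref{prop:basic}, it shows that the body of each block is related to the corresponding left-hand side under $\Delta_S\otimes(\Nat\times1)$. The equations follow.
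\end{proof}

\begin{theorem}[Universal type]\label{thm:univ}
Every type $\theta$ satisfies $\theta\lhd U$.
\end{theorem}
\begin{proof}
By~\eqref{eq:e1}, the maps $u\mapsto\lambda x.\lambda y.\,u(\enc(x,y))$ and $G\mapsto\lambda v.\,\new{x}G\,x\,(\dec(x,v))$ show that $(\Phi\to\comm)\lhd U$ for every $\Phi$. By~\eqref{eq:e2}, the maps
\[ F\mapsto\lambda x.\lambda q.\,F(\lambda v.\,q(\dec(x,v))),\qquad G\mapsto\lambda u.\,\new{x}G\,x\,(\lambda y.\,u(\enc(x,y))) \]
show that $((\Phi\to\comm)\to\comm)\lhd(\var\to\proc\to\comm)$. Up to currying, $U$ has the form $\Phi\to\comm$. So Lemma~\ref{lem:key} gives $(U\to\comm)\lhd(\var\to U)$.

By induction on types, it now suffices to exhibit the primitive types, $U\times U$ and $U\to U$ as retracts of types of the form $\Phi\to\comm$, up to currying.
\begin{itemize}
\item $\comm\lhd\proc$, by constant functions.
\item $\expr\lhd(\acc\to\comm)$, by $e\mapsto\lambda a.\,a:=e$ and $u\mapsto\new{x}(u(\pi_1x);x)$.
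\item $\acc\lhd(\expr\to\comm)$, by $a\mapsto\lambda e.\,a:=e$ and $\kw{byvalue}$.
\item $U\times U\lhd(\expr\to U)$, by testing the first argument.
\item $(U\to U)\cong(\var\to\comm\to U\to\comm)\lhd(\var\to\comm\to\var\to U)$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:embed}
For every $\theta$ there is a term $z:\theta,x:\var\vdash W_\theta:\proc$ with the following property. For $d\in\sem\theta S$, let $\tilde d\in\sem\proc(S\times\Nat)$ be its denotation when $z$ is $d\up$ and $x$ is the standard variable. Then $\tilde d\sqsubseteq\tilde{d'}$ implies $d\sqsubseteq d'$.
\end{corollary}
\begin{proof}
The section of a retraction reflects the order. So by Theorem~\ref{thm:univ} we may assume $\theta=\Phi\to\comm$. Take $W_\theta=\lambda y.\,z(\enc(x,y))$. For $v\in\sem\Phi(S\times T)$, let $\bar v$ act as $v$ on $S\times\Nat\times T$, ignoring the middle factor. By Lemma~\ref{lem:reg}, the relation that erases this factor relates $\tilde d_T(\dec(x,\bar v))$ to $d_T(v)$. So $d_T(v)$ is determined by $\tilde d$, monotonically.
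\end{proof}

\paragraph*{Proof of full abstraction}

\begin{theorem}[Full abstraction for $\IAco$]\label{thm:full}
For all $\IAco$ terms $\Gamma\vdash M,N:\theta$, we have $M\preceq N$ if and only if $\sem M\sqsubseteq\sem N$.
\end{theorem}
\begin{proof}
One direction is Theorem~\ref{thm:sound}. For the other, suppose $\sem M\not\sqsubseteq\sem N$. By abstracting the free identifiers we may assume that the terms are closed. Their denotations at any world are then expansions of $d=\sem M_1$ and $d'=\sem N_1$, so $d\not\sqsubseteq d'$.

By Corollary~\ref{cor:embed} and Proposition~\ref{prop:first}, there is a trace $\tau=(s_1,u_1)\cdots(s_n,u_n)$ over $\Nat$ that belongs to $\Tr(\tilde d)$ but not to $\Tr(\tilde{d'})$. The command $c_\tau$ has a finite graph, so a term $C_\tau$ defines it on two variables $x$ and $j$. Let $\mathcal C$ be the context
\[ \new{x}\new{j}\bigl(x:=s_1;\ j:=1;\ (\lambda z.W_\theta)\,{\bullet}\ C_\tau;\ \ite{x=u_n\wedge j=n}{\Skip}{\Omega}\bigr). \]
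By the definition of $\Tr$, we have $\sem{\mathcal C[M]}_1\neq\bot$ and $\sem{\mathcal C[N]}_1=\bot$. By Proposition~\ref{prop:adeq}, $M\not\preceq N$.
\end{proof}

It remains to check that the results do not depend on our having imposed naturality.

\begin{proposition}\label{prop:nat}
Omitting naturality from the definition of $\sem{\theta\to\theta'}$ gives the same model.
\end{proposition}
\begin{proof}
Call a family $g_V\in\sem{\theta'}(S\times V)$ \emph{uniform} if $g_V\sim_{\Delta\otimes Q}g_{V'}$ for all $Q:V\leftrightarrow V'$. If $f$ is parametric, then $f_{T\times V}(d\up)$ and $f_T(d)\up$ are uniform families over $S\times T$ that agree at $V=1$. By induction on types, it thus suffices to show that a uniform family is determined by $g_1$. By Corollary~\ref{cor:embed} we may work with the procedures $\tilde g_V$, which are related under every $\Delta_S\otimes Q\otimes\Delta_\Nat$.

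Apply items (3) and (4) of Lemma~\ref{lem:rel} with $Q$ the graph of a function. They show that every function $V\to V'$ maps traces of $\tilde g_V$ to traces of $\tilde g_{V'}$. With the sides exchanged, they show that each trace of $\tilde g_1$ of length $n$ lifts to a trace for $V=\{1,\dots,n\}$ whose $V$-inputs are $1,\dots,n$. Let $o_1,\dots,o_n$ be its $V$-outputs.

Item (1), with $Q$ the identity on $\{1,\dots,i\}$, gives $o_i\le i$. Item (2), with $Q=\Delta_V\cup\{(i,\bot)\}$, shows that every $i$ occurs among the outputs. So $o_i=i$ for all $i$. Hence, for any $V$, the set $\Tr(\tilde g_V)$ contains every lifting of a trace of $\tilde g_1$ in which each step leaves the $V$-component unchanged. Any trace of $\tilde g_V$ has the same inputs as one of these liftings, and so equals it by determinism.
\end{proof}

\section{Conclusions, Related and Future Work}

We have identified a language for which the strict parametricity model is fully abstract. Parametricity makes changes of state irreversible, makes every call run to completion, and prevents a continuation from being used before it exists. It does not make calls return in last-in first-out order, nor only once. One scheduler accounts for the whole difference from Idealized Algol.

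The closest earlier work is that of O'Hearn and Reynolds~\cite{OR00}. The model, the representation of first-order types by resumptions, and full abstraction at second order are theirs. Sieber~\cite{Sie96} proved full abstraction for the second-order subset of an Algol-like language in a different relational model. The game model of Abramsky and McCusker~\cite{AM96} validates the equivalence of Example~\ref{ex:main} because its plays are well-bracketed. In an operational setting, well-bracketed changes of state are handled by the private transitions of Dreyer, Neis and Birkedal~\cite{DNB12}.

Qu\'emerais, Jaber, Sakayori and Sangiorgi~\cite{QJSS26} also describe a complete interaction over first-order store by a tree of continuation names, with steps labelled by the thread that performs them. We use none of their theorems, and the two kinds of tree differ. Theirs records which pending call was made inside which, while ours records which step continues which. Ghica and Murawski~\cite{GM08} give a fully abstract game model for Algol with nondeterministic interleaving, whereas our scheduler is deterministic and cooperative. Our traces are a deterministic form of Brookes's transition traces~\cite{Bro96}. Hofmann, Karbyshev and Seidl~\cite{HKS10} use a state that records queries to analyse parametric functionals whose arguments take first-order inputs. Counting unfoldings with a clock is also a known route to adequacy~\cite{Esc99}.

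Proving full abstraction through definable retractions into a universal type is a method explained by Longley~\cite{Lon03}, and applied to an imperative language by McCusker~\cite{McC10}. Coroutines and backtracking have been matched with game models by Laird~\cite{Lai04} and Longley~\cite{Lon09}, and coroutines that can be copied are studied by Prokopec and Liu~\cite{PL18}. The elements of a game model are strategies by definition. In our case they are arbitrary continuous, relation-preserving families of functions, and their interactive description had to be derived.

We do not know whether $\co$ preserves relations of arity greater than two, or Kripke relations. Any relational model that is fully abstract for $\IA$ itself must exclude the functional $F_0$ of Theorem~\ref{thm:fail}. We also leave open whether the syntactic translation of~\cite{OR00} into the polymorphic linear $\lambda$-calculus is fully abstract. Our counterexample does not decide this, since we have not shown that $\co$ is definable in that calculus.

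\end{document}
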